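\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\DeclareMathOperator{\diag}{diag}
\newcommand{\sK}{\mathcal{K}}
\newcommand{\sM}{\mathcal{M}}
\newcommand{\sC}{\mathcal{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\step}[1]{\par\smallskip\noindent\fbox{\em #1}\ }

\title{Optimal Eigenvalue Bounds for Double and Multiple Saddle-Point Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the exact range of every eigenvalue of a symmetric block tridiagonal matrix, given enclosures for the eigenvalues of its diagonal blocks and the singular values of its off-diagonal blocks. The number of blocks, their sizes and their ranks are arbitrary. The extreme cases are direct sums of scalar tridiagonal matrices, and for double saddle-point matrices they are listed explicitly. The same problem is solved for block diagonal preconditioners with approximate Schur complements. When only the spectral equivalence constants are known, we find the exact set of possible eigenvalues, with no rank assumptions. It follows that halving the last Schur complement is an optimal scaling of the blocks for the worst-case condition number.
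\end{abstract}

\section{Introduction}

Let $N\ge1$ and let $n_0,\dots,n_N$ be positive integers. We study the matrix
\begin{equation}\label{eq:K}
\sK=\begin{bmatrix}
A_0&B_1^T&&\\
B_1&-A_1&\ddots&\\
&\ddots&\ddots&B_N^T\\
&&B_N&(-1)^NA_N
\end{bmatrix},
\end{equation}
where $A_k\in\mathbb R^{n_k\times n_k}$ is symmetric and $B_k\in\mathbb R^{n_k\times n_{k-1}}$. In saddle-point problems the $A_k$ are positive semidefinite and the Schur complements
\[
S_0=A_0,\qquad S_k=A_k+B_kS_{k-1}^{-1}B_k^T
\]
are positive definite. For $N=2$ we obtain the double saddle-point matrix
\begin{equation}\label{eq:K2}
\sK=\begin{bmatrix}A&B^T&0\\B&-D&C^T\\0&C&E\end{bmatrix},\qquad (n_0,n_1,n_2)=(n,m,p).
\end{equation}
Such systems are commonly solved by MINRES, preconditioned by an approximation $\tilde\sM=\diag(\tilde S_0,\dots,\tilde S_N)$ of $\sM=\diag(S_0,\dots,S_N)$. Convergence estimates then rest on locating the eigenvalues from information about the individual blocks.

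For $N=1$ the classical bounds are those of Rusten and Winther \cite{rw} and Silvester and Wathen \cite{sw}. Bradley and Greif \cite{bg} treated \eqref{eq:K2} with $n\ge m\ge p$. They enclosed the spectra of $\sK$, $\sM^{-1}\sK$ and $\tilde\sM^{-1}\sK$ in one negative and one positive interval. Their bounds for $\tilde\sM^{-1}\sK$ require full rank of $B$ and $C$, deteriorate when $D$ or $E$ is large, and do not reduce to the sharp bounds when $\tilde\sM=\sM$.

For general $N$ and exact Schur complements, Sogn and Zulehner \cite{sz} bounded the condition number, and Bergamaschi, Mart\'inez, Pearson and Potschka \cite{bmpp} found the sharp enclosing intervals. The latter paper also treats inexact Schur complements, by perturbation arguments for general $N$ and by a refined analysis for $N=2$. The closest work to ours is that of Bergamaschi, Mart\'inez and Pilotto \cite{bmp}. For $n_0\ge\dots\ge n_N$ and couplings of full row rank, they show that every eigenvalue is a zero of a scalar polynomial of some degree between $1$ and $N+1$, whose parameters are Rayleigh quotients of the blocks. From this they obtain two enclosing intervals. Arrow-shaped systems are studied in \cite{bb,bg26}. When all $n_k=1$, the range of each eigenvalue is known from interval analysis; see Commer\c con \cite{com} and Hlad\'ik \cite{hl}.

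Our aim is to find everything that the block data imply about each eigenvalue. Theorem~\ref{thm:main} gives the exact range of the $i$th eigenvalue of $\sK$, for every $i$ and for all block sizes and ranks. In the setting of \cite{bg,bmp} it yields the interior gaps of the spectrum and eigenvalue counts. When blocks have equal sizes, it can also improve the bounds nearest to zero by an arbitrarily large factor. The proof compares inertias, in the spirit of the Sturm sequences used in the scalar case.

Section~\ref{sec:unprec} deals with $\sK$, and Section~\ref{sec:prec} carries the result over to $\tilde\sM^{-1}\sK$. In Section~\ref{sec:const} we give optimal bounds that involve only the spectral equivalence constants, and use them to scale the preconditioner. Section~\ref{sec:ex} contains examples, and Section~\ref{sec:concl} concludes.

\medskip
{\em Notation.} Eigenvalues are ordered as $\lambda_1\ge\lambda_2\ge\cdots$. We write $\nu(X)$ for the number of positive eigenvalues of a symmetric matrix $X$, and $X\preceq Y$ if $Y-X$ is positive semidefinite. We put $\eps_k=(-1)^k$, and $[P]$ is $1$ if the statement $P$ holds and $0$ otherwise. Three standard facts are used throughout: $\nu$ is monotone with respect to $\preceq$; a perturbation of rank $r$ changes $\nu$ by at most $r$; and $\nu$ is invariant under congruence, hence additive over a nonsingular pivot block and its Schur complement.

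\section{Eigenvalue bounds for $\sK$}\label{sec:unprec}

No definiteness is needed in this section. Fix real numbers $h_k^-\le h_k^+$ and $0\le\sigma_k^-\le\sigma_k^+$, and integers $0\le r_k\le\min(n_{k-1},n_k)$. Let $\sC$ be the class of matrices \eqref{eq:K} such that, for every $k$:
\begin{itemize}
\item the eigenvalues of the diagonal block $H_k:=\eps_kA_k$ lie in $[h_k^-,h_k^+]$;
\item $r_k$ of the singular values of $B_k$ lie in $[\sigma_k^-,\sigma_k^+]$, and the others are zero.
\end{itemize}

We call $\sK\in\sC$ {\em decoupled} if each $H_k$ is diagonal and each $B_k$ vanishes outside $r_k$ positions, no two in the same row or column, where its entries lie in $[\sigma_k^-,\sigma_k^+]$. These positions are the {\em links}, and the entries are their {\em weights}. The links join the coordinates into disjoint paths, which we call {\em strands}; a strand may be a single coordinate. Up to a permutation, a decoupled matrix is a direct sum of tridiagonal matrices, one for each strand. Changing the signs of weights does not change its spectrum.

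\subsection{Inertia}

Let $\sK_k$ be the leading principal submatrix of $\sK$ formed by blocks $0,\dots,k$, and let $\Pi_k$ be the orthogonal projector onto its last block. The key fact is that a single decoupled matrix maximizes $\nu$ for all shifts of the last block at once.

\begin{lemma}[Inertia comparison]\label{lem:inertia}
There is a decoupled $\sK^*\in\sC$, with diagonal blocks $h_k^+I$ and weights in $\{\sigma_k^-,\sigma_k^+\}$, such that
\[
\nu(\sK_k+t\Pi_k)\le\nu(\sK_k^*+t\Pi_k)=:F_k(t)
\]
for all $\sK\in\sC$, $0\le k\le N$ and $t\in\mathbb R$. We have $F_0(t)=n_0[h_0^++t>0]$. For $k\ge1$ and $s=h_k^++t$,
\begin{equation}\label{eq:F}
F_k(t)=\begin{cases}
\min\big\{F_{k-1}(0)+r_k,\ F_{k-1}\big((\sigma_k^+)^2/|s|\big)\big\},&s<0,\\[3pt]
n_k+\min\big\{F_{k-1}(0),\ F_{k-1}\big(-(\sigma_k^-)^2/s\big)+n_{k-1}-r_k\big\},&s>0,
\end{cases}
\end{equation}
and at $s=0$ the value of $F_k$ is its limit from the left.
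\end{lemma}

\begin{proof}
We use induction on $k$; for $k=0$ take $\sK_0^*=h_0^+I$. Suppose that $\sK^*_{k-1}$ has been constructed, and write $F=F_{k-1}$, $r=r_k$, $\sigma^\pm=\sigma_k^\pm$. If $X$ is symmetric and $\Pi\succeq0$, then $t\mapsto\nu(X+t\Pi)$ is nondecreasing. It is also left-continuous, because positive eigenvalues survive small perturbations. We may therefore assume $s\ne0$.

\step{Upper bound.}
Replace the last diagonal block of $\sK_k+t\Pi_k$ by the larger matrix $sI$ and eliminate it. With $Z=\diag(0,B_k^TB_k)$, this gives
\[
\nu(\sK_k+t\Pi_k)\le n_k[s>0]+\nu(\sK_{k-1}-Z/s).
\]
Let $s<0$. Since $Z$ has rank at most $r$, the last term is at most $F(0)+r$. Since $Z\preceq(\sigma^+)^2\Pi_{k-1}$, it is at most $F((\sigma^+)^2/|s|)$.

Let $s>0$. Since $Z\succeq0$, the last term is at most $F(0)$. Moreover, $Z\succeq(\sigma^-)^2(\Pi_{k-1}-\Pi')$ for an orthogonal projector $\Pi'$ of rank $n_{k-1}-r$. So the last term is also at most $F(-(\sigma^-)^2/s)+n_{k-1}-r$. In both cases $\nu(\sK_k+t\Pi_k)$ is bounded by the right-hand side of \eqref{eq:F}.

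\step{Construction of $\sK_k^*$.}
Exactly $n_{k-1}$ strands of $\sK_{k-1}^*$ end in block $k-1$. Let $J$ be the matrix of such a strand, and $e$ its last coordinate vector. The function $t\mapsto\nu(J+tee^T)$ is nondecreasing and left-continuous, and it varies by at most one on $\mathbb R$. Hence it equals a constant plus $[t>\tau]$, for a threshold $\tau\in\mathbb R\cup\{+\infty\}$. It follows that $F(t)$ is a constant plus the number of thresholds smaller than $t$.

List first the strands with $\tau\ge0$, by increasing $\tau$, and then those with $\tau<0$, again by increasing $\tau$. Link the first $r$ strands of the list to distinct coordinates of block $k$, with weight $\sigma^+$ if $\tau\ge0$ and $\sigma^-$ if $\tau<0$. The other $n_k-r$ coordinates start new strands. Together with $H_k=h_k^+I$, this defines $\sK_k^*$, independently of $t$.

\step{Equality.}
Extending a strand by a link of weight $\sigma$ and a diagonal entry $s$ raises its number of positive eigenvalues by
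\[
[s>0]+[-\sigma^2/s>\tau]-[0>\tau].
\]
For $s<0$ this gain is $1$ if $0\le\tau<(\sigma^+)^2/|s|$, and $0$ otherwise. The strands with such thresholds form an initial segment of the list, of length $g=F((\sigma^+)^2/|s|)-F(0)$. New strands contribute nothing. Thus $F_k(t)=F(0)+\min(r,g)$.

For $s>0$ the gain is $0$ if $-(\sigma^-)^2/s\le\tau<0$, and $1$ otherwise. The strands with gain $0$ form a final segment of the list, of length $g'=F(0)-F(-(\sigma^-)^2/s)$. Each new strand contributes $1$. Thus $F_k(t)=F(0)+\min(r,n_{k-1}-g')+n_k-r$. Both expressions agree with \eqref{eq:F}.
\end{proof}

\subsection{Derivation of bounds}

\begin{theorem}[Range of each eigenvalue, matrix $\sK$]\label{thm:main}
For every $i$, the set $\{\lambda_i(\sK):\sK\in\sC\}$ is a closed interval. Its right endpoint is attained by a decoupled matrix with diagonal blocks $h_k^+I$, and its left endpoint by a decoupled matrix with diagonal blocks $h_k^-I$. In both cases the weights can be taken in $\{\sigma_k^-,\sigma_k^+\}$.

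The right endpoint exceeds $\lambda$ if and only if $F_N(0)\ge i$, where $F_N$ is computed as in Lemma~\ref{lem:inertia} with $h_k^+-\lambda$ in place of $h_k^+$.
\end{theorem}

\begin{proof}
\step{Endpoints.}
The inequality $\lambda_i(\sK)>\lambda$ is equivalent to $\nu(\sK-\lambda I)\ge i$. Apply Lemma~\ref{lem:inertia} to the class $\sC-\lambda I$. If some $\sK\in\sC$ has $\lambda_i(\sK)>\lambda$, then so does one of the finitely many decoupled matrices with diagonal blocks $h_k^+I$ and weights in $\{\sigma_k^-,\sigma_k^+\}$. This happens exactly when $F_N(0)\ge i$. Taking for $\lambda$ the largest value of $\lambda_i$ on that finite set shows that this value is the maximum over $\sC$. For the minimum, apply the same argument to $-\sK$.

\step{Intermediate values.}
Put $Q_0=I$. For $k=1,\dots,N$, take a singular value decomposition $B_kQ_{k-1}=Q_k\Sigma_kV_k^T$. Changing the sign of the first columns of $Q_k$ and $V_k$ if necessary, we have $\det V_k=1$. Similarity by $\diag(Q_k)$ maps $\sK$ to a member of $\sC$ with couplings $\Sigma_kV_k^T$. Such members form a continuous image of a product of convex sets and special orthogonal groups. This set is connected and $\lambda_i$ is continuous, so the range is an interval.
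\end{proof}

Apart from the limiting case $s=0$, evaluating $F_N(0)$ takes $O(N^2)$ operations, whatever the block sizes: compute $F_0(0),F_1(0),\dots$ in turn and store them. Each endpoint can thus be found by bisection.

For nonincreasing block sizes the answer has a simpler form. Consider the symmetric tridiagonal matrices of order $k+1$ with diagonal entries in $[h_l^-,h_l^+]$ for $0\le l\le k$, and off-diagonal entries in $[\sigma_l^-,\sigma_l^+]$ for $1\le l\le k$. Let $I_{k,j}$ be the range of their $j$th eigenvalue.

\begin{theorem}[Eigenvalue bounds, nonincreasing block sizes]\label{thm:nested}
Let $n_0\ge\dots\ge n_N$ and $r_k=n_k$. Put $m_k=n_k-n_{k+1}$, with $n_{N+1}=0$. Form a list containing $m_k$ copies of $I_{k,j}$ for all $0\le k\le N$ and $1\le j\le k+1$. Then the range of $\lambda_i(\sK)$ over $\sC$ extends from the $i$th largest left endpoint in the list to the $i$th largest right endpoint. The set of all eigenvalues of all matrices in $\sC$ is exactly
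\begin{equation}\label{eq:union}
\bigcup_{k:\ n_k>n_{k+1}}\ \bigcup_{j=1}^{k+1}I_{k,j}.
\end{equation}
\end{theorem}

\begin{proof}
In a decoupled matrix, every coordinate of a block $k\ge1$ is now linked to block $k-1$. So all strands start in block $0$, and $m_k$ of them end in block $k$. Their entries can be chosen independently.

For a strand ending in block $k$, the largest possible number of eigenvalues above $\lambda$ is $\#\{j:\max I_{k,j}>\lambda\}$. Summing over the strands, the largest such number for a decoupled matrix is the number of right endpoints in the list that exceed $\lambda$. By Theorem~\ref{thm:main}, this identifies the maximum of $\lambda_i$. The minimum is found in the same way.

Up to permutation, the decoupled matrices are parametrized by a box, and they attain both endpoints of the range of $\lambda_i$. Hence they attain every point of it. Their eigenvalues fill exactly the set \eqref{eq:union}.
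\end{proof}

For \eqref{eq:K2}, let $[a_-,a_+]$, $[d_-,d_+]$, $[e_-,e_+]$ enclose the eigenvalues of $A,D,E$, and let $[b_-,b_+]$, $[c_-,c_+]$ enclose the singular values of $B,C$. Write $\lambda_j(a,d;b)$ and $\lambda_j(a,d,e;b,c)$ for the eigenvalues of
\[
\begin{bmatrix}a&b\\b&-d\end{bmatrix}\qquad\text{and}\qquad
\begin{bmatrix}a&b&0\\b&-d&c\\0&c&e\end{bmatrix}.
\]

\begin{corollary}[Eigenvalue bounds, double saddle-point matrix]\label{cor:double}
For $n\ge m\ge p$, the list in Theorem~\ref{thm:nested} is as follows.
\begin{center}
\begin{tabular}{|c|c|l|l|}
\hline
interval&copies&left endpoint&right endpoint\\\hline\hline
$I_{0,1}$&$n-m$&$a_-$&$a_+$\\\hline
$I_{1,1}$&$m-p$&$\lambda_1(a_-,d_+;b_-)$&$\lambda_1(a_+,d_-;b_+)$\\\hline
$I_{1,2}$&$m-p$&$\lambda_2(a_-,d_+;b_+)$&$\lambda_2(a_+,d_-;b_-)$\\\hline
$I_{2,1}$&$p$&$\lambda_1(a_-,d_+,e_-;b_-,c_-)$&$\lambda_1(a_+,d_-,e_+;b_+,c_+)$\\\hline
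$I_{2,2}$&$p$&$\lambda_2(a_-,d_+,e_-;b_+,c_-)$&$\lambda_2(a_+,d_-,e_+;b_-,c_+)$\\\hline
$I_{2,3}$&$p$&$\lambda_3(a_-,d_+,e_-;b_+,c_+)$&$\lambda_3(a_+,d_-,e_+;b_-,c_-)$\\\hline
\end{tabular}
\end{center}
The row for $I_{2,2}$ has two exceptions. If $e_->a_-$, the left endpoint uses $(b_-,c_+)$. If $e_+>a_+$, the right endpoint uses $(b_+,c_-)$.
\end{corollary}

\begin{proof}
All eigenvalues are nondecreasing in the diagonal entries. By the Perron--Frobenius theorem applied to a shifted matrix, the largest eigenvalue is nondecreasing in $b$ and $c$. Likewise, the smallest is nonincreasing in them.

For the middle eigenvalue, let $e<a$ and $b,c>0$. By interlacing, it is the zero in $(e,a)$ of the increasing function
\[
\lambda\mapsto\lambda+d+\frac{b^2}{a-\lambda}-\frac{c^2}{\lambda-e}.
\]
It therefore decreases with $b$ and increases with $c$. For $e>a$ the roles of $b$ and $c$ are exchanged, and the remaining cases follow by continuity.
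\end{proof}

\subsection{Tightness of the bounds}

By construction, no bound that uses only the data defining $\sC$ can improve on Theorem~\ref{thm:main}. If $n_N\ge3$, the set \eqref{eq:union} does not shrink even if the blocks must attain the numbers $h_k^\pm$ and $\sigma_k^\pm$ exactly. Indeed, two strands of full length can be reserved for those values.

The exterior bounds for $\sK$ in \cite{bg} are $\min I_{2,3}$ and $\max I_{2,1}$. The interior ones are $\lambda_2(a_+,0;b_-)$ and $\lambda_2(a_-,d_+,0;b_+,c_-)$. They are thus optimal when $d_-=e_-=0$ and $m>p$, but not in general. The intervals of \cite{bmp} contain the $I_{k,j}$ for all $k$. Theorem~\ref{thm:nested} shows that their four endpoints are optimal when the block sizes decrease strictly, and that the index $k$ must be dropped when $n_k=n_{k+1}$.

\paragraph{Remark 1.}
For general block sizes, an eigenvalue need not be an eigenvalue of any strand, so the description by scalar polynomials in \cite{bmp} does not extend. Take sizes $(1,2,1)$, zero diagonal blocks, and couplings given by unit vectors at an angle $\theta$. Then $\lambda_1=\sqrt{1+|\cos\theta|}$ fills $[1,\sqrt2]$, while the strands produce only the two endpoints. Note that arrow-shaped matrices with three blocks are covered by Theorem~\ref{thm:main}, after the first two blocks are exchanged.

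\paragraph{Remark 2.}
The block tridiagonal pattern cannot be replaced by an arbitrary tree. Couple a $2\times2$ zero block to three $1\times1$ zero blocks by unit vectors $v_1,v_2,v_3$. Then $\lambda_1^2=\lambda_1(\sum v_lv_l^T)$. This equals $3/2$ for vectors at angles of $120^\circ$, but is at least $2$ for coordinate vectors.

\section{Eigenvalue bounds for $\tilde\sM^{-1}\sK$}\label{sec:prec}

From now on $A_k\succeq0$, and $S_k$ and $\tilde S_k$ are positive definite. As in \cite{bg}, we assume that
\begin{equation}\label{eq:D}
\alpha_k\tilde S_k\preceq S_k\preceq\beta_k\tilde S_k,\qquad 0<\alpha_k\le\beta_k .
\end{equation}
Put $R_0=0$, $R_k=S_k^{-1/2}B_kS_{k-1}^{-1/2}$ and $W_k=S_k^{-1/2}\tilde S_kS_k^{-1/2}$. Then $\hat\sK=\sM^{-1/2}\sK\sM^{-1/2}$ has diagonal blocks $\eps_k(I-R_kR_k^T)$ and couplings $R_k$, and
\[
\|R_k\|\le1,\qquad\beta_k^{-1}I\preceq W_k\preceq\alpha_k^{-1}I .
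\]
The matrix $\tilde\sM^{-1}\sK$ is similar to $W^{-1}\hat\sK$, where $W=\diag(W_k)$. Conversely, all such $R_k$ and $W_k$ occur: take $\sK=\hat\sK$, for which $S_k=I$, and $\tilde\sM=W$.

Suppose also that $r_k$ singular values of $R_k$ lie in $[\rho_k^-,\rho_k^+]\subseteq[0,1]$ and that the others vanish. The data of \cite{bg} correspond to $\rho_k^+=1$, $\rho_1^-=(1+\eta_D)^{-1/2}$ and $\rho_2^-=(1+\eta_E)^{-1/2}$. Here $\eta_D$ and $\eta_E$ are the largest eigenvalues of $(BA^{-1}B^T)^{-1}D$ and $(CS_1^{-1}C^T)^{-1}E$. We call the problem decoupled if $W$ is diagonal and each $R_k$ consists of $r_k$ links.

Applying Theorem~\ref{thm:main} directly would ignore the dependence of the diagonal blocks on the couplings. We retain it by passing to a matrix with $2N+1$ blocks.

\begin{theorem}[Range of each eigenvalue, matrix $\tilde\sM^{-1}\sK$]\label{thm:prec}
For given $n_k,r_k,\alpha_k,\beta_k,\rho_k^\pm$, the range of $\lambda_i(\tilde\sM^{-1}\sK)$ is a closed interval. Each endpoint is attained by a decoupled problem with weights in $\{\rho_k^-,\rho_k^+\}$ and with $W=\diag(\alpha_k^{-1}I)$ or $W=\diag(\beta_k^{-1}I)$.

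If $n_0\ge\dots\ge n_N$ and $r_k=n_k$, the conclusions of Theorem~\ref{thm:nested} hold, with $I_{k,j}$ the range of the $j$th eigenvalue of $W^{-1}\hat\sK$ for the problem with $k+1$ scalar blocks.
\end{theorem}

\begin{proof}
The number of eigenvalues above $\lambda$ is $\nu(\hat\sK-\lambda W)$. It does not decrease if $W$ is replaced by $W^*=\diag(w_kI)$, where $w_k=\beta_k^{-1}$ for $\lambda\ge0$ and $w_k=\alpha_k^{-1}$ for $\lambda<0$.

Introduce $y_k\in\mathbb R^{n_{k-1}}$, and let $X(R)$ be the matrix of the quadratic form
\[
\sum_{k=0}^N(\eps_k-\lambda w_k)\|x_k\|^2+\sum_{k=1}^N\Big(\eps_k\|y_k-x_{k-1}\|^2+2x_k^TR_ky_k\Big).
\]
The substitution $y_k=x_{k-1}+z_k-\eps_kR_k^Tx_k$ turns this form into
\[
x^T(\hat\sK-\lambda W^*)x+\sum_{k=1}^N\eps_k\|z_k\|^2 .
\]
Hence $\nu(X(R))$ and $\nu(\hat\sK-\lambda W^*)$ differ by a constant that does not depend on $R$.

In the ordering $x_0,y_1,x_1,\dots,y_N,x_N$, the matrix $X(R)$ is block tridiagonal. Its diagonal blocks are fixed multiples of the identity, and its couplings are alternately $-\eps_kI$ and $R_k$. Apply Lemma~\ref{lem:inertia}, requiring the couplings of the first kind to have all singular values equal to $1$. We obtain a decoupled $X^*$ with $\nu(X^*)\ge\nu(X(R))$ for all admissible $R$.

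The couplings of the first kind in $X^*$ are permutation matrices. A signed permutation of each $y_k$ turns them into $-\eps_kI$ and leaves the diagonal blocks unchanged. So $X^*$ is orthogonally similar to $X(R^*)$, where $R_k^*$ consists of links with weights in $\{\rho_k^-,\rho_k^+\}$, up to irrelevant signs.

Thus, for every $\lambda$, the number of eigenvalues above $\lambda$ is maximized by one of the finitely many problems in the statement. The same holds for the number below $\lambda$, by considering $-X(R)$. The endpoint and connectedness arguments in the proof of Theorem~\ref{thm:main} now apply unchanged. So does the proof of Theorem~\ref{thm:nested}, since the strands again have independent parameters.
\end{proof}

\section{Bounds in terms of the approximation constants alone}\label{sec:const}

The ranks and the numbers $\rho_k^\pm$ are often unknown, and we now dispense with them. Besides \eqref{eq:D}, we allow the recursive form of approximation considered in \cite{bmp}, in which each block is built from the preceding approximate one:
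\begin{equation}\label{eq:R}
\varphi_k\tilde S_k\preceq A_k+B_k\tilde S_{k-1}^{-1}B_k^T\preceq\psi_k\tilde S_k,\qquad0<\varphi_k\le1\le\psi_k .
\end{equation}
For $k=0$ the middle term is $A_0$. The bounds in \cite{bmp} use separate enclosures for the two summands of the middle term, which is the setting of Section~\ref{sec:unprec}. Here only their sum is controlled.

To treat both assumptions together, we set $\varphi_k=\psi_k=1$ under \eqref{eq:D}, and $\alpha_k=\beta_k=1$ under \eqref{eq:R}. Scale by $\sM^{-1/2}$ in the first case and by $\tilde\sM^{-1/2}$ in the second. The eigenvalues are then those of $W^{-1}\hat\sK$, where $\hat\sK$ has diagonal blocks $\eps_k\hat A_k$ and couplings $R_k$, with $R_0=0$ and
\begin{equation}\label{eq:norm}
\hat A_k\succeq0,\qquad\varphi_kI\preceq\hat A_k+R_kR_k^T\preceq\psi_kI,\qquad\beta_k^{-1}I\preceq W_k\preceq\alpha_k^{-1}I .
\end{equation}
Again, all data satisfying \eqref{eq:norm} occur.

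\subsection{Derivation of bounds}

For positive vectors $g,\gamma$ and indices $j\le k$, define
\[
L_{j,k}(g,\gamma)=\begin{bmatrix}
g_j\gamma_j&l_{j+1}&&\\
l_{j+1}&0&\ddots&\\
&\ddots&\ddots&l_k\\
&&l_k&0\end{bmatrix},\qquad l_i=\sqrt{g_i\gamma_{i-1}\gamma_i}.
\]
Let $N_e$ and $N_o$ be the largest even and odd integers not exceeding $N$. Put $g^+=(\varphi_0,\psi_1,\varphi_2,\dots)$ and $g^-=(\psi_0,\varphi_1,\psi_2,\dots)$, and define
\begin{align*}
\xi^+&=\text{the smallest positive eigenvalue of }L_{0,N_e}(g^+,\alpha),\\
\xi^-&=\text{the largest negative eigenvalue of }L_{0,N_o}(g^-,\alpha),\\
\omega^+&=\max_{j\text{ even}}\lambda_1\big(L_{j,N}(\psi,\beta)\big),\qquad
\omega^-=-\max_{j\text{ odd}}\lambda_1\big(L_{j,N}(\psi,\beta)\big).
\end{align*}

\begin{theorem}[Eigenvalue bounds, no rank assumptions]\label{thm:const}
Under either \eqref{eq:D} or \eqref{eq:R}, the eigenvalues of $\tilde\sM^{-1}\sK$ lie in
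\begin{equation}\label{eq:two}
[\omega^-,\xi^-]\cup[\xi^+,\omega^+].
\end{equation}
For any block sizes, each of the four endpoints is attained. If $\alpha_k\le1\le\beta_k$ for all $k$, every point of \eqref{eq:two} is attained.
\end{theorem}

\begin{proof}
We use block elimination, as in \cite{bmpp,bmp}, and bound the pivots in the semidefinite order. Fix a sign $\vartheta=\pm1$. Call $k$ {\em aligned} if $\eps_k=\vartheta$, and {\em opposed} otherwise.

\step{Interior bounds.}
Let $g=g^\vartheta$, so that $g_k=\varphi_k$ for aligned $k$ and $g_k=\psi_k$ for opposed $k$. Let $\ell\in\{N-1,N\}$ be the last aligned index. For $t\ge0$ define
\[
u_{-1}=1,\qquad u_k=\frac{g_k}{u_{k-1}}-\frac{\eps_k\vartheta t}{\alpha_k}.
\]
The numbers $\eps_ku_k$ are the pivots of $L_{0,N}(g,\mathbf1)-\vartheta t\diag(\alpha_k^{-1})$. As long as the preceding $u$'s are positive, induction gives $u_k\le1-t/\alpha_k$ for aligned $k$, and $u_k\ge1$ for opposed $k$. For aligned $k\ge2$ it also gives
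\begin{equation}\label{eq:mono}
u_k\le1/u_{k-1}-t/\alpha_k\le u_{k-2}-t/\alpha_k .
\end{equation}

All $u_k$ are positive at $t=0$. Let $t^*>0$ be the first value of $t$ at which one of them vanishes, and let $k$ be the smallest index for which this happens. Then $k$ is aligned. If $k<\ell$, then \eqref{eq:mono} would make $u_{k+2}$ negative just before $t^*$. So $k=\ell$. Therefore $\vartheta t^*$ is an eigenvalue of $L_{0,\ell}(g,\alpha)$, and $\vartheta t$ is not one for $0\le t<t^*$. That is, $t^*=|\xi^\vartheta|$.

Now fix $0\le t<t^*$. The block pivots of $\hat\sK-\vartheta t\diag(\alpha_k^{-1}I)$ are $\eps_kU_k$, where
\[
U_k=\hat A_k+R_kU_{k-1}^{-1}R_k^T-\frac{\eps_k\vartheta t}{\alpha_k}I .
\]
We claim that $U_k\succeq u_kI$ for aligned $k$, and $0\prec U_k\preceq u_kI$ for opposed $k$. For $k=0$ this follows from \eqref{eq:norm}. For aligned $k\ge1$ we have $U_{k-1}^{-1}\succeq u_{k-1}^{-1}I$ and $u_{k-1}\ge1$, so
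\[
\hat A_k+R_kU_{k-1}^{-1}R_k^T\succeq u_{k-1}^{-1}(\hat A_k+R_kR_k^T)\succeq(\varphi_k/u_{k-1})I .
\]
For opposed $k\ge1$ we have $U_{k-1}^{-1}\preceq u_{k-1}^{-1}I$ and $u_{k-1}\le1$, so the same matrix is at most $(\psi_k/u_{k-1})I$. It is positive definite because $\hat A_k+R_kR_k^T$ is. This proves the claim.

All $U_k$ are thus positive definite, and the inertia is the same for every $t\in[0,t^*)$. In particular, $\hat\sK$ is nonsingular and
\[
\nu(\vartheta\hat\sK-tW)\ge\nu\big(\vartheta\hat\sK-t\diag(\alpha_k^{-1}I)\big)=\nu(\vartheta\hat\sK).
\]
So every eigenvalue of sign $\vartheta$ has modulus greater than $t$, and hence at least $|\xi^\vartheta|$.

\step{Exterior bounds.}
Let $t>|\omega^\vartheta|$. For aligned $j$, the matrix $t\diag(\beta_k^{-1})_{k\ge j}-L_{j,N}(\psi,\mathbf1)$ is positive definite. Its pivots
\[
v_{j,j}=t/\beta_j-\psi_j,\qquad v_{j,k}=t/\beta_k-\psi_k/v_{j,k-1}\quad(k>j)
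\]
are therefore positive. The block pivots of $t\diag(\beta_k^{-1}I)-\vartheta\hat\sK$ are
\[
V_k=(t/\beta_k)I-\eps_k\vartheta\hat A_k-R_kV_{k-1}^{-1}R_k^T .
\]
If $V_{k-1}\succeq vI$ with $v>0$, then \eqref{eq:norm} gives
\begin{equation}\label{eq:V}
V_k\succeq\big(t/\beta_k-\psi_k\max\{\eps_k\vartheta,1/v\}\big)I .
\end{equation}

For $\vartheta=1$ we have $V_0\succeq v_{0,0}I$. For $\vartheta=-1$ we have $V_0\succeq(t/\beta_0+\varphi_0)I\succeq I$. Indeed, $\varphi_0=1$ under \eqref{eq:D}, while $\beta_0=1$ and $t>\psi_1\ge1$ under \eqref{eq:R}. Then \eqref{eq:V} gives $V_1\succeq v_{1,1}I$.

Suppose that $V_{k-1}\succeq v_{j,k-1}I$ for an aligned $j$. By \eqref{eq:V}, either $V_k\succeq v_{j,k}I$, or $k$ is aligned and $V_k\succeq v_{k,k}I$. By induction all $V_k$ are positive definite. Hence $tW-\vartheta\hat\sK\succ0$, and every eigenvalue $\lambda$ satisfies $\vartheta\lambda<t$.

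\step{Attainment.}
Let $j\le k$, $g_i\in[\varphi_i,\psi_i]$ and $\gamma_i\in[\alpha_i,\beta_i]$. Take $W_i=\gamma_i^{-1}I$. Start from $\hat A_i=I$ and $R_i=0$, and alter only the following entries:
\[
(\hat A_j)_{11}=g_j,\qquad(\hat A_i)_{11}=0,\quad(R_i)_{11}=\sqrt{g_i}\quad(j<i\le k).
\]
Then \eqref{eq:norm} holds, and the spectrum contains that of $\eps_jL_{j,k}(g,\gamma)$. This yields all four endpoints.

Finally, let $\alpha_k\le1\le\beta_k$. For $0\le\theta\le1$, the data
\[
\theta\hat A_k+(1-\theta)I,\qquad\sqrt\theta R_k,\qquad\theta W_k+(1-\theta)I
\]
satisfy \eqref{eq:norm}, and at $\theta=0$ all eigenvalues are $\pm1$. Along this path, an eigenvalue at an endpoint moves continuously to $\pm1$ without crossing zero. So both intervals are filled.
\end{proof}

\begin{corollary}[Eigenvalue bounds, double saddle-point case]\label{cor:const}
Let $N=2$, assume \eqref{eq:D}, and put
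\[
\chi_\gamma(\lambda)=\lambda^3-\gamma_0\lambda^2-\gamma_1(\gamma_0+\gamma_2)\lambda+\gamma_0\gamma_1\gamma_2 .
\]
The eigenvalues of $\tilde\sM^{-1}\sK$ lie in
\[
\left[-\frac{\beta_1+\sqrt{\beta_1^2+4\beta_1\beta_2}}2,\ \frac{\alpha_0-\sqrt{\alpha_0^2+4\alpha_0\alpha_1}}2\right]\cup\big[\xi^+,\ \max\{\beta_2,\zeta\}\big],
\]
where $\xi^+$ is the smallest positive zero of $\chi_\alpha$ and $\zeta$ is the largest zero of $\chi_\beta$. None of the endpoints can be improved.
\end{corollary}

\begin{proof}
This is Theorem~\ref{thm:const}, since $\chi_\gamma$ is the characteristic polynomial of $L_{0,2}(\mathbf1,\gamma)$.
\end{proof}

\paragraph{Remark 3.}
The quantities $\eta_D$ and $\eta_E$ do not appear, and $B$ and $C$ may be rank deficient. The interior bounds do not involve the $\beta_k$, and the exterior bounds do not involve the $\alpha_k$. For $\alpha_k=\beta_k=1$, Theorem~\ref{thm:const} reduces to the sharp intervals of \cite{bg,bmpp}.

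\subsection{Optimal scaling of the blocks}

For positive $\gamma_k$ let $\sM_\gamma=\diag(S_k/\gamma_k)$. Let $\kappa(\gamma)$ be the supremum of $\max|\lambda|/\min|\lambda|$, taken over the spectra of $\sM_\gamma^{-1}\sK$ for all saddle-point matrices with $N+1$ blocks. The unscaled value is $\kappa(\mathbf1)=\cos\frac{\pi}{2N+3}\big/\sin\frac\pi{4N+6}$ \cite{sz}. For $N=1$, the optimal relative scaling by a factor of $2$ appears in \cite[Proposition 2]{pkv}.

\begin{theorem}[Optimal scaling]\label{thm:scale}
Let $\gamma^*=(1,\dots,1,2)$ and $s_N=2\sin\frac\pi{4N+2}$. The eigenvalues of $\sM_{\gamma^*}^{-1}\sK$ lie in $[-2,-s_N]\cup[s_N,2]$, and
\[
\min_\gamma\kappa(\gamma)=\kappa(\gamma^*)=1\Big/\sin\frac\pi{4N+2}.
\]
\end{theorem}

\begin{proof}
Write $L_{j,k}(\gamma)=L_{j,k}(\mathbf1,\gamma)$, $c_k=1/\gamma_k^*$ and $\theta_l=2\pi l/(2N+1)$.

\step{Bounds for $\gamma^*$.}
Substitution gives the following eigenvalues and eigenvector components:
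\begin{align*}
L_{0,N}(\gamma^*):&\quad2\cos\theta_l,&&\sqrt{c_k}\cos((N-k)\theta_l),&&0\le l\le N,\\
L_{0,N-1}(\gamma^*):&\quad-2\cos\theta_l,&&(-1)^k\sin((N-k)\theta_l),&&1\le l\le N.
\end{align*}
The numbers $|2\cos\theta_l|$ are distinct. The smallest is $s_N$, attained at an angle that we call $\theta$. The first line, applied to shorter matrices, also gives $\lambda_1(L_{j,N}(\gamma^*))=2$ for $j<N$, and $L_{N,N}(\gamma^*)=2$. Theorem~\ref{thm:const} with $\alpha=\beta=\gamma^*$ now yields the stated intervals.

\step{Optimality.}
With blocks of size two, the construction in Theorem~\ref{thm:const} realizes $L_{0,N}(\gamma)$ and $L_{0,N-1}(\gamma)$ in the same problem. With $x_k=\log\gamma_k$, it follows that
\[
\log\kappa(\gamma)\ge f(x):=\log\|L_{0,N}(\gamma)\|+\tfrac12\log\|L_{0,N}(\gamma)^{-1}\|+\tfrac12\log\|L_{0,N-1}(\gamma)^{-1}\| .
\]

The function $f$ is convex. To see this, let $X$ be symmetric, let $\Gamma_0,\Gamma_1$ be positive diagonal matrices, and put $\Gamma=(\Gamma_0\Gamma_1)^{1/2}$. The square of $\Gamma^{1/2}X\Gamma^{1/2}$ is similar to $(\Gamma_0^{1/2}X\Gamma_0^{1/2})(\Gamma_1^{1/2}X\Gamma_1^{1/2})$. So $\log\|\Gamma^{1/2}X\Gamma^{1/2}\|$ is midpoint convex, and hence convex, in $\log\Gamma$. Each term of $f$ has this form.

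At $\gamma^*$, each of the three norms is determined by a single simple eigenvalue. For a simple eigenvalue $\lambda$ of $L_{0,k}(\gamma)$ with unit eigenvector $q$, we have $\partial\log|\lambda|/\partial x_i=q_i^2$. Moreover,
\[
\sum_kc_k=N+\tfrac12,\qquad\sum_kc_k\cos(2(N-k)\theta)=\frac{\sin((2N+1)\theta)}{2\sin\theta}=0 .
\]
Both eigenvectors belonging to $\theta$ therefore have squared norm $(N+\frac12)/2$. Consequently, at $\gamma^*$,
\[
\frac{\partial f}{\partial x_k}=\frac{c_k}{N+\frac12}\Big(1-\cos^2((N-k)\theta)-\sin^2((N-k)\theta)\Big)=0 .
\]
So $f$ attains its global minimum at $\gamma^*$, where it equals $\log(2/s_N)$.
\end{proof}

For $N=2$, replacing $S_2$ by $S_2/2$ lowers the worst-case condition number from about $4.049$ to $1+\sqrt5\approx3.236$. No scaling avoids linear growth in $N$.

\section{Examples}\label{sec:ex}

The values below are evaluations of the formulas above for $N=2$.

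\paragraph{Interior gaps.}
Let $n>m>p$ and $D=E=0$. Let the eigenvalues of $A$ lie in $[0.9,1.1]$, and let all singular values of $B$ and $C$ equal $1$. The bounds of \cite{bg,bmp} give $[-1.258,-0.591]\cup[0.409,1.858]$. By Corollary~\ref{cor:double}, the exact set is, to three decimals,
\begin{gather*}
[-1.258,-1.237]\cup[-0.647,-0.591]\cup[0.409,0.479]\\
{}\cup[0.9,1.1]\cup[1.547,1.691]\cup[1.749,1.858].
\end{gather*}
These intervals contain $p$, $m-p$, $p$, $n-m$, $m-p$ and $p$ eigenvalues, respectively.

\paragraph{Square blocks.}
Let $n=m=p$, $D=0$ and $E=I$, and let $B$ be orthogonal. Let the eigenvalues of $A$ and the singular values of $C$ lie in $[\delta,1]$, where $0<\delta<1$. The lower bound on the positive eigenvalues in \cite{bg} is less than $\delta^3$, and the enclosure in \cite{bmp} contains $\delta$. The optimal bound is $\lambda_2(\delta,0,1;1,1)\ge\lambda_2(0,0,1;1,1)\approx0.445$, which stays away from zero as $\delta\to0$.

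\paragraph{Approximate Schur complements.}
The distributed control problem in \cite{bg} has $\alpha=(1,1,\frac12)$ and $\beta=(1,1,1)$. The upper bound obtained there is $2$, and it was observed to be loose. Corollary~\ref{cor:const} places the positive eigenvalues in $[1-1/\sqrt2,\,2\cos(\pi/7)]\approx[0.293,1.802]$, whatever the value of $\eta_E$. If instead $\alpha=(\delta,1,1)$ with $\delta$ small, the upper bound on the negative eigenvalues improves from about $-\delta/(1+\eta_D)$ to about $-\sqrt\delta$.

\section{Conclusions}\label{sec:concl}

For block tridiagonal matrices, enclosures for the spectra of the blocks determine an exact range for each eigenvalue, and the extreme cases split into scalar tridiagonal problems. The same holds after block diagonal preconditioning with approximate Schur complements. The resulting bounds cannot be improved without further data.

Two questions are left open. One is to find the optimal bounds when the full spectra of the blocks, or the angles between their singular subspaces, are prescribed. The other is to treat coupling patterns other than a path, where Remark 2 shows that the extreme cases need not be decoupled.

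\end{document}
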